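# Tracy–Widom and sine statistics in the blip of checkerboard matrices, up to the splitting threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $N\times N$ $k$-checkerboard matrix has $k$ large eigenvalues, called the blip. Burkhardt et al. found the averaged limiting density of the blip for fixed $k$. We let $k\to\infty$ with $k\le(1-\varepsilon)\sqrt N$; for $k\ge\sqrt N$ the blip no longer separates on the scale of the bulk. For a single matrix we prove a semicircle law for the blip, Tracy–Widom fluctuations at both of its edges, and fixed-energy $\mathrm{Sine}_1$ statistics inside it. With larger checkerboard weights the results hold up to $k=N^{1-\varepsilon}$. The entries need not be Gaussian, symmetrically distributed or identically distributed.

## 1. Introduction

### The model

Let $N=kn$. Write $a\equiv b$ for congruence modulo $k$, and $[a]$ for the class of $a$. Let $P$ be the rank-$k$ projection with entries $P_{ab}=n^{-1}\mathbf 1_{a\equiv b}$, and let $Q=1-P$.

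Fix $\nu\ge0$. A real symmetric $N\times N$ matrix $X$ is *admissible* if its entries on and above the diagonal are independent and centred, each of their moments is bounded uniformly, and
$$\operatorname{Var}X_{ab}=1\quad(a\not\equiv b),\qquad \operatorname{Var}X_{ab}=\nu\quad(a\equiv b,\ a\ne b).$$
For $w=w(N)>0$ we study
$$A=X+\theta P,\qquad \theta=wN/k .$$
The real $(k,w)$-checkerboard ensemble of [B+] is the case where $X_{ab}=0$ for $a\equiv b$ and the other entries are i.i.d. Eigenvalues are ordered decreasingly, and $\lambda_1(A),\dots,\lambda_k(A)$ form the *blip*.

### Previous results

The main theorem of [B+] takes $k$ fixed and $w=1$. It averages a weighted empirical measure of the blip over at least $N^\delta$ independent matrices. After centring, this average converges to the mean spectral measure of the $k\times k$ hollow GOE, that is, the GOE with zero diagonal. The extensions [CLMY, Br+] also keep $k$ fixed.

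For perturbations of fixed rank, outlier fluctuations are well understood. See [FK, CDF, KY1] for Wigner matrices and [GLZ, BCH] for variance profiles.

For rank $1\ll k\ll N$, the strongest fluctuation result I know is due to Péché [P]. For the deformed **GUE** she proved the Tracy–Widom law at the top of the outlier cluster and the sine-kernel spacing law inside it, using an exact determinantal formula. Beyond that setting, [H, ABK] determine first-order locations and densities of outliers, and [CEH] proves local laws for general deformations of Wigner matrices. The universality theorems [LS, LSSY] concern spectral components containing order $N$ eigenvalues.

### New results

Put
$$\sigma^2=1+\frac{\nu-1}k,\qquad s=\frac{\sigma^2N}{\theta^2},\qquad L=\theta+\frac{\sigma^2N}{\theta},\qquad r=\sigma\sqrt{k(1-s)} .$$
Our hypothesis is that, for some fixed $\varepsilon>0$,
$$k\to\infty,\qquad k\le N^{1-\varepsilon},\qquad \theta\ge(1+\varepsilon)\sqrt N,\qquad\text{and either } w\ge\varepsilon\text{ or }k\ge N^\varepsilon. \tag{H}$$
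The edges of the blip are critical values of
$$\Psi(\xi)=\xi+\frac{\sigma^2(N-k)}{\xi}+\frac{\sigma^2k}{\xi-\theta}.$$
For $|x|\le C\sqrt k$ we have $\Psi(\theta+x)=L+(1-s)x+\sigma^2k/x+O(k/\theta)$. Also, $\Psi$ is convex on $(\theta,\infty)$ and concave on $[\theta-C\sqrt k,\theta)$. For large $C$, let $E_+=\Psi(\xi_+)$ be its minimum on the first interval and $E_-=\Psi(\xi_-)$ its maximum on the second. Then
$$\xi_\pm-\theta\sim\pm\sigma\sqrt{k/(1-s)},\qquad E_\pm=L\pm2r+O(k/\theta). \tag{1}$$

Let $\mathrm{sc}(x)=(2\pi)^{-1}\sqrt{(4-x^2)_+}$. Let $\mathfrak a_1>\mathfrak a_2>\cdots$ be the GOE edge point process, so that $\mathfrak a_1$ has the Tracy–Widom law. Let $\mathrm{Sine}_1$ be the GOE bulk point process of intensity one.

**Theorem 1.** *Let $X$ be admissible, assume (H), and write $\lambda_i=\lambda_i(A)$.*

*(a) The measure $k^{-1}\sum_{i\le k}\delta_{(\lambda_i-L)/r}$ converges weakly in probability to $\mathrm{sc}(x)\,dx$.*

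*(b) For fixed $m$, each of the vectors*
$$\Big(\frac{k^{2/3}}r(\lambda_j-E_+)\Big)_{j\le m},\qquad \Big(\frac{k^{2/3}}r(E_--\lambda_{k+1-j})\Big)_{j\le m}$$
*converges in law to $(\mathfrak a_j)_{j\le m}$.*

*(c) If $E=E(N)$ is deterministic and $(E-L)/r\to x\in(-2,2)$, then the point process $\{k\,\mathrm{sc}(x)(\lambda_i-E)/r\}_{i\le k}$ converges in law to $\mathrm{Sine}_1$.*

**Corollary 2.** *Consider the $(k,w)$-checkerboard ensemble with $w>0$ fixed and $k\to\infty$. Here $L=wN/k+(k-1)/w$.*

*(i) If $k\le(1-\varepsilon)w\sqrt N$, all conclusions of Theorem 1 hold.*

*(ii) If $k\ge(1-o(1))w\sqrt N$, then $\lambda_1\le(2+o_{\mathbb P}(1))\sqrt N$. Thus no eigenvalue separates from the bulk on the scale $\sqrt N$.*

*(iii) If $k/N^{3/8}\to c\in[0,\infty)$, then $k^{1/6}(\lambda_1-L-2\sqrt k)\Rightarrow\mathfrak a_1-c^{8/3}/w^2$. Thus the hollow GOE prediction for $\lambda_1$ first fails at $k\asymp N^{3/8}$.*

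For fixed $k$, a short argument gives the joint law and removes the averaging, the weight function and all moments above the second from the theorem of [B+].

**Theorem 3.** *Fix $k$ and $w>0$. Suppose the random checkerboard entries are i.i.d. with a fixed law of mean $0$ and variance $1$. Then $(\lambda_i-wN/k-(k-1)/w)_{i\le k}$ converges in law to the ordered spectrum of the $k\times k$ hollow GOE.*

Theorem 1 is the main contribution. To my knowledge it is the first result on the local statistics of an outlier cluster of size $1\ll k\ll N$ for matrices with general independent entries. We do not treat complex entries, or fluctuations in the window $\theta=(1+o(1))\sqrt N$.

### Method

We solve a Gaussian model by a Schur complement and then compare $A$ with it. The comparison draws on Lindeberg replacement [TV], the scale-by-scale comparison of Knowles and Yin [KY2], and the three-step strategy [EY]. The main difficulty is the third moments. In [KY2] a gain is obtained from indices that occur an odd number of times. Here we obtain such a gain by changing the sign of an entire residue class.

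## 2. Conventions and cited results

Our GOE matrices have off-diagonal variance $1$ and diagonal variance $2$. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(N^{-\infty})$, that is, less than every power of $N$, uniformly in all parameters. We write $U\prec V$ or $U=O_\prec(V)$ if $|U|\le N^\delta V$ w.o.p. for every $\delta>0$.

Besides standard Gaussian concentration inequalities, we use five results.

**(F1) Rigidity** [EYY]. If $Z$ is an $m\times m$ GOE matrix with $N^\varepsilon\le m\le N$, then $\lambda_i(Z)/\sqrt m$ is within $O_\prec(m^{-2/3}\min(i,m+1-i)^{-1/3})$ of the corresponding semicircle quantile.

**(F2) Norm bound** ([FK, V], after truncation). For $N^\varepsilon\le m\le N$, a symmetric $m\times m$ matrix with independent centred entries, bounded moments and off-diagonal variances at most $v$ has norm at most $(2\sqrt v+\delta)\sqrt m$ w.o.p. Applying this to the between-class part and to each in-class block gives $\|X\|\le(2+\delta)\sqrt N$ w.o.p. under (H).

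In (F3)–(F5), $Z$ is a $k\times k$ GOE matrix and $V$ is real symmetric. By orthogonal invariance, $V$ need not be diagonal.

**(F3) Eigenvalue counts** [APSSS, Theorem 2]. For deterministic $V$ and an interval $I$, the probability that $V+Z$ has at least $m$ eigenvalues in $I$ is at most $(C\sqrt k|I|)^m/m!$.

**(F4) Deformed GOE at the edge** [LS, main theorem and its extension to joint laws]. Fix $\lambda_0,c>0$. Let $V$ be independent of $Z$. Suppose that, with probability at least $1-k^{-c}$, its ordered eigenvalues are within $k^{-c}$ of $\lambda_0$ times the semicircle quantiles. Put $H=V+Z/\sqrt k$, and let
$$\hat e=\min_{\omega>\lambda_1(V)}\big(\omega+k^{-1}\operatorname{Tr}(\omega-V)^{-1}\big)$$
be the upper edge of the corresponding free convolution. Then
$$\big(k^{2/3}(\lambda_j(H)-\hat e)(1+\lambda_0^2)^{-1/2}\big)_{j\le m}\Rightarrow(\mathfrak a_j)_{j\le m}.$$
The regularity assumption of [LS] holds because $\int \mathrm{sc}(y)(y-x)^{-2}dy=\infty$ for $|x|\le2$. Moreover, for each $\delta>0$, with probability tending to one,
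$$\sum_j\big(1+k^{4/3}(\lambda_j(H)-\hat e)^2\big)^{-1}\le k^\delta .$$
This follows from the local law at $\hat e+\mathrm ik^{-2/3}$ and the square-root behaviour of the density [LS, LSSY].

**(F5) Deformed GOE in the bulk** [LSY, Theorem 2.2]. Let $V$ be deterministic with bounded norm, and put $m_V(\zeta)=k^{-1}\operatorname{Tr}(V-\zeta)^{-1}$. Suppose $c\le\operatorname{Im}m_V(\zeta)\le C$ for $|\operatorname{Re}\zeta|\le g_2$ and $g_1\le\operatorname{Im}\zeta\le10$, where
$$g_1\ge k^{-1+c},\qquad g_2\le k^{-c},\qquad g_1k^c\le t\le g_2^2k^{-c}.$$
Let $m(\zeta)$ be the unique solution of $m=m_V(\zeta+tm)$ in the upper half-plane, and put $\varrho=\pi^{-1}\operatorname{Im}m(\mathrm i0^+)$. Then the correlation functions of $\{k\varrho\,\lambda_i(V+\sqrt{t/k}\,Z)\}$ converge to those of $\mathrm{Sine}_1$. These determine $\mathrm{Sine}_1$, so the point process converges in law.

**In Sections 3–5 we assume $N^\varepsilon\le k\le N^{1-\varepsilon}$ and $\theta\ge(1+\varepsilon)\sqrt N$. Energies $E$ are deterministic and satisfy $|E-L|\le C\sqrt k$.**

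## 3. The Schur complement and the Gaussian model

In an orthonormal basis adapted to $P$ and $Q$, write
$$A=\begin{pmatrix}\theta+B&K^{\mathsf T}\\K&D\end{pmatrix},\qquad T(\lambda)=\theta-\lambda+B+K^{\mathsf T}(\lambda-D)^{-1}K .$$
By interlacing, $\lambda_{k+1}(A)\le\|D\|$. For $\lambda>\|D\|$, the matrix $A-\lambda$ is congruent to $T(\lambda)\oplus(D-\lambda)$. Hence
$$\lambda_i(A)-\lambda\ \text{ and }\ \lambda_i(T(\lambda))\ \text{ have the same sign}\qquad(i\le k). \tag{2}$$

Fix $\varepsilon_1>0$ with $L\ge(2+3\varepsilon_1)\sqrt N$, and suppose $\|K\|,\|D\|\le(2+\varepsilon_1)\sqrt N$. Then $L-\|D\|\asymp\theta$. For $|\lambda-L|\le c\theta$ this gives
$$-C\le T'(\lambda)\le-1,\qquad \|T''(\lambda)\|\le C/\theta .$$
By (2), therefore, $\|T(L)\|=O(\sqrt k)$ if and only if $\max_{i\le k}|\lambda_i(A)-L|=O(\sqrt k)$.

Put $\ell=(kN)^{1/4}$. Call $A$ *tame* if the bounds on $K$ and $D$ hold, and these equivalent conditions hold both for $\theta$ and for $\theta'=\theta+\ell$. For $\theta'$ we use the same $B,K,D$ and the centre $L'=\theta'+\sigma^2N/\theta'$. Changing $B$ by $O(\sqrt k)$ in norm preserves tameness, with different constants.

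**Lemma 4.** *If $A$ is tame, then for $i\le k$,*
$$(1-s)\lambda_i(T(E))=(\lambda_i(A)-E)\big(1+O(N^{-\varepsilon/4})\big). \tag{3}$$

*Proof.* Both $T(L)$ and $T(L')+\ell$ have norm $O(\sqrt k)$, and $L'-L=(1-s)\ell+O(\ell^2/\theta)$. Taylor's formula gives
$$T'(L)=-(1-s)^{-1}+O(\sqrt k/\ell+\ell/\theta)=-(1-s)^{-1}+O(N^{-\varepsilon/4}).$$
By the bound on $T''$, the same holds for $T'(\lambda)$ when $|\lambda-L|\le C\sqrt k$. Integrate from $\lambda_i(A)$ to $E$, and use $\lambda_i(T(\lambda_i(A)))=0$ and Weyl's inequality. ∎

Let $Z$ be an $N\times N$ GOE matrix. For $0\le\tau\le\sigma$, let
$$A^{(\tau)}=\sigma(Z-PZP)+\tau PZP+\theta P .$$
Its blocks $B,K,D$ are independent, and $B$ is $\tau$ times a $k\times k$ GOE matrix. Our reference model is $A^{(\sigma)}=\sigma Z+\theta P$.

**Lemma 5.** *For $A^{(\tau)}$, the matrix $T(E)$ can be coupled with a $k\times k$ GOE matrix $Z'$ so that w.o.p.*
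$$\Big\|T(E)-\frac{L-E}{1-s}-\Big(\tau^2+\frac{\sigma^2s}{1-s}\Big)^{1/2}Z'\Big\|\le N^{-\varepsilon/7}\sqrt k .$$
*In particular, $A^{(\tau)}$ is tame w.o.p.*

*Proof.* Condition on $D$. Then $K^{\mathsf T}(E-D)^{-1}K=\sum_l d_l\,g_lg_l^{\mathsf T}$, where the $g_l$ are independent standard Gaussian vectors in $\mathbb R^k$ and $d_l=\sigma^2/(E-\lambda_l(D))$. W.o.p. the $d_l$ are monotone and lie in $(0,C/\theta]$.

The Cauchy transform of the semicircle law of variance $\sigma^2N$ equals $1/\xi$ at $\xi+\sigma^2N/\xi$, for $\xi>\sigma\sqrt N$. So (F1) and Taylor expansion at $\xi=\theta$ give, w.o.p.,
$$\sum d_l=\frac{\sigma^2N}\theta-\frac{s(E-L)}{1-s}+O(k/\theta),\qquad \sum d_l^2=\frac{\sigma^2s}{1-s}+O(\sqrt{k/N}). \tag{4}$$

Split the indices into $J=\lceil N^{\varepsilon/3}\rceil$ consecutive groups of sizes $\asymp N/J$. Let $\bar d_l$ be the average of $d$ over the group containing $l$. Monotonicity gives $\|d-\bar d\|_2^2\le CN/(J\theta^2)\le C/J$. Bernstein's inequality and a $\frac14$-net of the unit sphere in $\mathbb R^k$ give, w.o.p.,
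$$\Big\|\sum(d_l-\bar d_l)(g_lg_l^{\mathsf T}-1)\Big\|\le C\big(\sqrt{k/J}+k/\theta\big).$$

For a group of size $m$, we have $m\gg k$, and Bartlett's decomposition writes $\sum g_lg_l^{\mathsf T}$ as $(\sqrt m+\Lambda)(\sqrt m+\Lambda)^{\mathsf T}$. Here $\Lambda$ is lower triangular, with independent standard Gaussians below the diagonal and $\Lambda_{ii}=\chi_{m-i+1}-\sqrt m=O_\prec(1+k/\sqrt m)$. Thus the group sum is $m+\sqrt m\,\mathrm{GOE}+O_\prec(\sqrt m+k)$ in norm.

Adding the independent groups, we get a GOE matrix $Z''$, independent of $B$ and $D$, with
$$\sum d_lg_lg_l^{\mathsf T}=\sum d_l+\|\bar d\|_2Z''+O_\prec\big(\sqrt{k/J}+\sqrt J+Jk/\sqrt N\big).$$
The error is $O_\prec(N^{-\varepsilon/6}\sqrt k)$. Insert (4), use the bound on $\|d-\bar d\|_2$, and add $B$. For tameness, apply the result at $(\theta,L)$ and at $(\theta',L')$. ∎

For $z=E+\mathrm i\eta$ with $k^{-1/2}\le\eta\le\sqrt N$, and a symmetric matrix $H$, define
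$$G=(H-z)^{-1},\qquad q=\frac{\sqrt k+\eta}N,\qquad \Gamma(H,z)=q^{-1}\max_{a,b}|G_{ab}+\delta_{ab}/\theta| .$$

**Lemma 6.** $\Gamma(A^{(\sigma)},z)\prec1$.

*Proof.* Condition on $K$ and $D$, and apply (F3) to $T(E')$ for $E'$ in a grid of mesh $k^{-1/2}$. By (3), every interval of length $k^{-1/2}$ contains $O_\prec(1)$ blip eigenvalues. Hence $\sum_{i\le k}|\lambda_i-z|^{-1}\prec\sqrt k$. The other eigenvalues are at distance at least $c\theta$ from $z$. It follows that
$$\|G\|_{HS}\prec\sqrt k,\qquad \operatorname{Tr}PG\prec\sqrt k .$$

By interlacing, the counting functions of $\{\lambda_i\}_{i>k}$ and of the spectrum of $\sigma Z$ differ by at most $k$. Together with (F1), this gives
$$\sum_{i>k}(\lambda_i-z)^{-1}=\operatorname{Tr}(\sigma Z-z)^{-1}+O(k/\theta)=-N/\theta+O_\prec(\sqrt k+\eta).$$
Therefore $\operatorname{Tr}QG=-(N-k)/\theta+O_\prec(Nq)$.

The law of $G$ is invariant under conjugation by $O(k)\times O(N-k)$. An independent Haar element of this group sends $v=e_a\pm e_b$ to $|Pv|g_1/|g_1|+|Qv|g_2/|g_2|$, where $g_1,g_2$ are independent standard Gaussian vectors in the two subspaces. Since $|Pv|^2\le4k/N$, the Hanson–Wright inequality and polarization give
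$$G_{ab}=P_{ab}\frac{\operatorname{Tr}PG}k+Q_{ab}\frac{\operatorname{Tr}QG}{N-k}+O_\prec\big(\|G\|_{HS}/N\big)=-\delta_{ab}/\theta+O_\prec(q).\qquad∎$$

Put $f_0(x)=(1+x^2)^{-1}$ and $\eta_*=rk^{-2/3}\asymp k^{-1/6}$.

**Lemma 7.** *Theorem 1(b) holds for $A^{(\sigma)}$. Also, for each $\delta>0$, $\operatorname{Tr}f_0((A^{(\sigma)}-E_\pm)/\eta_*)\le N^\delta$ with probability tending to one.*

*Proof.* Take $E=E_+$. Fix a constant $0<\varepsilon_2\le\inf_N(1-s)/2$, and put
$$\tau_2^2=\frac{\varepsilon_2\sigma^2}{1-s},\qquad\tau_1^2=\sigma^2-\tau_2^2 .$$
In law, $T(E)=V+\tau_2Z_2$, where $V$ is the Schur complement of $A^{(\tau_1)}$ at $E$ and $Z_2$ is an independent GOE matrix.

Let $x_0=(L-E)/(1-s)$. By Lemma 5 and (F1), we may apply (F4) to $(V-x_0)/(\tau_2\sqrt k)$ with the fixed constant $\lambda_0^2=\varepsilon_2^{-1}-1$. Hence
$$\big((1-s)(\lambda_j(T(E))-e)/\eta_*\big)_{j\le m}\Rightarrow(\mathfrak a_j)_{j\le m},$$
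where
$$e=\min_{\omega>\lambda_1(V)}\big(\omega+\tau_2^2u(\omega)\big),\qquad u(\omega)=\operatorname{Tr}(\omega-V)^{-1}.$$
The non-blip eigenvalues contribute $O(N\eta_*^2/\theta^2)=o(1)$ to $\operatorname{Tr}f_0$. So by (3) and (F4), both claims follow once we prove $e=O_{\mathbb P}(k^{-1/2})$.

*Localizing the minimum.* In the semicircle approximation of Lemma 5, $\omega$ and $u$ are related by $\omega=x_0+k/u+\lambda_0^2\tau_2^2u$, for $0<u<\sqrt k/(\lambda_0\tau_2)$. In that approximation $\omega+\tau_2^2u$ has its minimum at
$$u_*=\sqrt{k(1-s)}/\sigma=\sqrt{1-\varepsilon_2}\,\sqrt k/(\lambda_0\tau_2).$$
Let $\Omega$ be a deterministic interval of length $c\sqrt k$ centred at the corresponding $\omega$, with $c$ small. W.o.p., $\Omega$ is at distance $\asymp\sqrt k$ from the spectrum of $V$, and by convexity it contains the true minimizer.

*Two equations.* For $\omega\in\Omega$ put $\mathcal G=(E+\omega P-A^{(\tau_1)})^{-1}$ and $R=(E-D)^{-1}$. Then
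$$\mathcal G=(0\oplus R)+\binom{1}{RK}(\omega-V)^{-1}\binom{1}{RK}^{\mathsf T}.$$
Thus $\operatorname{Tr}P\mathcal G=u(\omega)$, and w.o.p.
$$\|\mathcal G\|=O(k^{-1/2}),\qquad\|\mathcal G\|_{HS}=O(1),\qquad\operatorname{Tr}Q\mathcal G=N/\theta+O(\sqrt k).$$
Now replace $E$ by $E+\mathrm i/N$ in $\mathcal G$. W.o.p. this changes both traces by $O(1/N)$, and it ensures $\|\mathcal G\|\le N$ always. Let $\bar u$ and $\bar y$ be the real parts of $\mathbb E\operatorname{Tr}P\mathcal G$ and $\mathbb E\operatorname{Tr}Q\mathcal G$.

By the Gaussian Poincaré inequality, both traces have variance $O(1/k)$, and $\partial_\omega\operatorname{Tr}P\mathcal G$ has variance $O(k^{-2})$. Integrating over $\Omega$ gives
$$\sup_\Omega|u-\bar u|=O_{\mathbb P}(k^{-1/2}). \tag{5}$$

Apply Gaussian integration by parts to the $P$- and $Q$-traces of $\mathcal G^{-1}\mathcal G=1$. The terms containing $\mathcal G_{ab}^2$ sum to $O(\mathbb E\|\mathcal G\|_{HS}^2)=O(1)$, and the covariances are $O(1/k)$. We obtain
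$$k=(E+\omega-\theta-\tau_1^2\bar u-\sigma^2\bar y)\bar u+O(1),\qquad N-k=(E-\sigma^2\bar u-\sigma^2\bar y)\bar y+O(1).$$

Put $\xi=E-\sigma^2\bar u-\sigma^2\bar y=\theta+O(\sqrt k)$. For $v=O(\sqrt k)$, let $\xi(v)$ be the solution near $\theta$ of
$$\xi(v)+\sigma^2(N-k)/\xi(v)=E-\sigma^2v .$$
The left side has slope at least $c$ as a function of $\xi(v)$, so the second equation gives $\xi=\xi(\bar u)+O(1/\theta)$. Since $\bar u\asymp\sqrt k$, the first equation becomes
$$\omega+\tau_2^2\bar u=\psi(\bar u)+O(k^{-1/2}),\qquad \psi(v):=k/v-(\xi(v)-\theta). \tag{6}$$

*The minimum of $\psi$.* We claim $\psi(v)\ge0$ for $v>0$. This is clear if $\xi(v)\le\theta$. Otherwise $E_+\le\Psi(\xi(v))$ gives $v\le k/(\xi(v)-\theta)$, which is the claim. Equality holds at $v=k/(\xi_+-\theta)$. By (1) this value is $u_*(1+o(1))$, so the continuous function $\bar u$ attains it on $\Omega$. Now (5) and (6) give $e=O_{\mathbb P}(k^{-1/2})$.

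*The lower edge.* Apply (F4) to $-T(E_-)$. Then $\omega$ lies below the spectrum of $V$, $\bar u$ is negative, and minima become maxima. Equations (5) and (6) are unchanged. For $v<0$ we have $\psi(v)\le0$: this is clear if $\xi(v)\ge\theta$, and otherwise follows from $E_-\ge\Psi(\xi(v))$. Equality holds at $v=k/(\xi_--\theta)$. ∎

## 4. The comparison estimate

Let $\mathcal X$ be the class of admissible matrices with given $\nu$ and given moment bounds. It is closed under changing the signs of any symmetric set of entries. Let $S_a$ be the diagonal matrix equal to $-1$ on $[a]$ and to $1$ elsewhere. It commutes with $P$.

For $X\in\mathcal X$ and $t\in[0,1]$, put
$$X_t=\sqrt{1-t}\,X+\sigma\sqrt t\,Z,\qquad H_t=\vartheta X_t+\Xi .$$
Here $\vartheta\in[\frac12,1]$, the symmetric matrices $X,Z,\Xi$ are independent, and the law of $\Xi$ is invariant under conjugation by each $S_a$. The main case is $A_t=X_t+\theta P$, which joins $A$ to $A^{(\sigma)}$.

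Fix $z=E+\mathrm i\eta$ with $k^{-1/2}\le\eta\le\sqrt N$. We use two types of observable $Y=Y(H)$:

* **Type I:** $Y=q^{-1}(G_{ij}+\delta_{ij}/\theta)\in\mathbb C=\mathbb R^2$, for given $i,j$.
* **Type II:** $Y$ is a vector of finitely many components $\alpha_l\operatorname{Tr}f_l((H-E)/\eta)$, where $0<\alpha_l\le\alpha\le1$. Each $f_l$ is a fixed real function which either equals $f_0$ or has $f_l'\in C_c^\infty$.

Let $\Phi$ be smooth, with $\Phi$ and its derivatives up to order six bounded uniformly in $N$. Let $\mathcal S$ be the closed $1$-neighbourhood of $\operatorname{supp}\nabla\Phi$. Put
$$p=\sup_{X\in\mathcal X,\ t}\mathbb P(Y(H_t)\in\mathcal S),\qquad \gamma=(\sqrt k\,\eta)^{-1/2}+k^{-1/2}.$$

**Proposition 8.** *There is an absolute constant $C_0$ such that the following holds for $0<\delta\le\delta_0(\varepsilon)$. Suppose $\Gamma(H_t,z)\le N^\delta$ w.o.p., uniformly in $X$ and $t$. For type II, suppose also that*
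$$\alpha\eta\operatorname{Im}\operatorname{Tr}G\le N^{2\delta}\quad\text{whenever }\Gamma(H,z)\le2N^\delta\text{ and }Y(H)\in\mathcal S. \tag{7}$$
*Then, uniformly in $X\in\mathcal X$ and $0<t<1$,*
$$\Big|\frac d{dt}\mathbb E\,\Phi(Y(H_t))\Big|\le N^{C_0\delta}\gamma\,p+O(N^{-\infty}).$$

*Proof.* Put $F=\Phi\circ Y$ and $\rho=N^{-1/2}$, so that $q\le2\rho$. Let $\partial_{ab}$ be the derivative in the entry $H_{ab}=H_{ba}$. In this proof $a,b,c,d$ are indices, and $\lesssim$ hides a factor $N^{C\delta}$. Call $H$ *good* if $\Gamma(H,z)\le2N^\delta$ and $Y(H)\in\mathcal S$. For type I, call $i$ and $j$ *special*. All other indices are *ordinary*.

**Step 1: the form of the derivatives.** For type I, set
$$M=q^{-1}Ge_ie_j^{\mathsf T}G,\qquad h_a^2=q^{-1}(|G_{ia}|^2+|G_{ja}|^2).$$
Then $\partial_{ab}Y=-(M_{ab}+M_{ba})/(1+\delta_{ab})$.

For type II, set $h_a^2=\alpha\eta\|Ge_a\|^2=\alpha\operatorname{Im}G_{aa}$. If $f_l'\in C_c^\infty$, the Helffer–Sjöstrand formula gives
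$$(x-\mathrm i)f_l'(x)=\int(x-\zeta)^{-1}d\mu(\zeta),$$
where $\mu$ has compact support and $\int|\operatorname{Im}\zeta|^{-m}d|\mu|<\infty$ for all $m$. With $G_\zeta=(H-E-\eta\zeta)^{-1}$ and $M=\alpha_l\eta\,GG_\zeta$, we get
$$\partial_{ab}Y_l=(2-\delta_{ab})\int M_{ab}\,d\mu .$$
For $f_0$, the derivative is instead a constant times $\operatorname{Im}M_{ab}$ with $\zeta=\mathrm i$.

We have $\|G_\zeta e_a\|\le C\|Ge_a\|/|\operatorname{Im}\zeta|$ and $G_\zeta-G=\eta(\zeta-\mathrm i)GG_\zeta$. So $G_\zeta$ and $M$ satisfy the bounds below up to powers of $|\operatorname{Im}\zeta|^{-1}$, and these powers are integrable against $|\mu|$. We therefore suppress $\zeta$.

For good $H$, the Ward identity $\|Ge_a\|^2=\operatorname{Im}G_{aa}/\eta$ and (7) give
$$|G_{ab}+\delta_{ab}/\theta|\lesssim q,\qquad\sum_b|G_{ab}|^2\lesssim q/\eta,\qquad|M_{ab}|\lesssim h_ah_b,\qquad\sum_ah_a^2\lesssim1/\eta. \tag{8}$$
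Also $h_a^2\lesssim q$ for ordinary $a$, and $h_a^2\lesssim\rho^2/q\le k^{-1/2}$ for special $a$.

By the resolvent identity, a derivative of $F$ of order $m$ is a sum of boundedly many terms. Each term is a derivative of $\Phi$ times $m$ *factors*. The factors are entries of $G$ or $M$, possibly conjugated, and at least one is an entry of $M$. Each application of $\partial_{ab}$ adds one $a$ and one $b$ to the list of their indices. By (8):

* every factor is $\lesssim\rho$, except $M_{aa}$ with $a$ special, which is $\lesssim k^{-1/2}$;
* an off-diagonal factor with two ordinary indices is $\lesssim q$.

**Step 2: changing one entry.** Suppose $\Gamma(H,z)\le N^\delta$, and change $H_{ab}=H_{ba}$ by at most $2N^\delta$. By the resolvent identity, each entry of $G$ changes by $O(N^{3\delta-1})$, which is at most $N^\delta q$. The same identity shows that $h_a+h_b$ grows by at most a constant factor. Since $|\partial_{ab}Y|\lesssim k^{-1/2}$, which does not require (7), $Y$ moves by at most $1$.

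So the Taylor remainders below vanish unless $Y\in\mathcal S$ for the unmodified matrix, and otherwise they obey the bounds of Step 1. This produces the factor $p$. The events $\Gamma>N^\delta$ and $\max|X_{ab}|>N^\delta$ contribute $O(N^{-\infty})$, because all derivatives of $F$ have deterministic polynomial bounds.

**Step 3: expansion.** Put $\Delta_{ab}=\sigma^2(1+\delta_{ab})-\operatorname{Var}X_{ab}$ and $\kappa_{ab}=\mathbb EX_{ab}^3$. Gaussian integration by parts in $Z_{ab}$ and Taylor expansion in $X_{ab}$ give
$$\frac d{dt}\mathbb EF=\frac{\vartheta^2}2\sum_{a\le b}\Delta_{ab}\,\mathbb E\,\partial_{ab}^2F-\frac{\vartheta^3\sqrt{1-t}}4\sum_{a\le b}\kappa_{ab}\,\mathbb E\,\partial_{ab}^3F+O\Big(\sum_{a\le b}\mathbb E\big[(1+X_{ab}^4)\sup|\partial_{ab}^4F|\big]\Big).$$
The supremum is over replacements of $X_{ab}$ by a number of smaller modulus.

**Step 4: second order.** The choice of $\sigma$ gives
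$$\sum_{b\ne a}\Delta_{ab}=\nu-\sigma^2=O(1),\qquad\sum_b|\Delta_{ab}|=O(n).$$
Writing $G_{bb}=-1/\theta+(G_{bb}+1/\theta)$, we obtain
$$\Big|\sum_aM_{aa}\sum_{b\neq a}\Delta_{ab}G_{bb}\Big|\lesssim(\rho+nq)/\eta .$$
The other terms with $a\ne b$ have the form $M_{ab}G_{ab}$ or $M_{ab}M_{ab}$, up to the order of the indices. They are $\lesssim q(h_a^2+h_b^2)$, unless both indices are special, in which case they are $\lesssim1/k$. The terms with $a=b$ sum to $\lesssim\sum_a(\rho h_a^2+h_a^4)$. The total is $\lesssim(\rho+nq)/\eta+1/k\lesssim\gamma$.

**Step 5: fourth order and the easy third-order terms.** Let $m\in\{3,4\}$. If exactly one of $a,b$ is special, at least two factors are $\lesssim\rho$, so $|\partial_{ab}^mF|\lesssim k^{-1/2}\rho^2$. If both are special, then $|\partial_{ab}^mF|\lesssim k^{-1/2}$. All such pairs together contribute $\lesssim k^{-1/2}$.

For ordinary $a$ and $b$,
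$$|\partial_{ab}^mF|\lesssim(h_a^2+h_b^2)\rho^{m-1}. \tag{9}$$
For $m=4$ this sums to $\lesssim\rho/\eta\le\gamma$. For $m=3$ it sums to $\lesssim1/\eta$, which finishes the proof if $\eta\ge\sqrt k$.

Now let $\eta<\sqrt k$, so that $q\asymp\sqrt k/N$. Consider ordinary pairs with $a\equiv b$ or, for type I, with both indices in $[i]\cup[j]$. Each index belongs to $O(n)$ such pairs, so by (9) they contribute $\lesssim n\rho^2/\eta\le\gamma$.

**Step 6: changing the sign of a class.** Orient each remaining pair $(a,b)$ so that $[a]$ contains no special index. For fixed $a$ put
$$\Theta_a=\sum_b\kappa_{ab}\,\partial_{ab}^3F ,$$
where the sum runs over these pairs. Every $b$ in it is ordinary and lies outside $[a]$.

We have $F(S_aHS_a)=F(H)$, and therefore $\Theta_a(S_aHS_a)=-\Theta_a(H)$. Also, $S_aH_tS_a$ has the law of $H_t$ built from $S_aXS_a$ in place of $X$. Hence replacing $X$ by $S_aXS_a$, with the coefficients $\kappa_{ab}$ held fixed, reverses the sign of $\mathbb E\Theta_a$.

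Make this replacement one entry at a time, changing $X_{cd}$ to $-X_{cd}$ for $c\in[a]$ and $d\notin[a]$. All intermediate matrices belong to $\mathcal X$, and the first two moments of each entry are unchanged. Taylor expansion and Step 2 give
$$|\mathbb E\Theta_a|\lesssim p\sum_{c\in[a],\,d\notin[a]}\ \sup_{H\text{ good}}|\partial_{cd}^3\Theta_a(H)|+O(N^{-\infty}). \tag{10}$$

Each term of $\partial_{cd}^3\partial_{ab}^3F$ has six factors, and each of the labels $a,b,c,d$ occurs three times. An index that occurs an odd number of times lies in an off-diagonal factor. If that factor joins $b$ to a fixed ordinary index, then by (8) and Cauchy–Schwarz its modulus, summed over $b$, is
$$\lesssim\sqrt{Nq/\eta}\le Nq\gamma. \tag{11}$$
We may use (11) because the sum over $b$ is inside the supremum in (10). We now sum (10) over $a$, in five cases.

1. *$d$ is ordinary and $a,b,c,d$ are distinct.* There are at most $N^3n$ tuples. At least two factors are off-diagonal, and one of them contains $b$. By (11) the sum is $\lesssim N^3n\cdot q\gamma\cdot q\rho^4\asymp\gamma$.

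2. *$d$ is ordinary, $d\ne b$ and $c=a$.* There are at most $N^3$ tuples, and (11) still applies. The sum is $\lesssim N^3q\gamma\rho^5\lesssim\gamma$.

3. *$d=b$, or $d$ is special and there is no factor $M_{dd}$.* There are $O(N^2n)$ tuples. The sum is $\lesssim N^2n\rho^6=1/k$.

4. *$d$ is special, there is a factor $M_{dd}$, and $c\ne a$.* Exactly one other factor contains $d$. Since $a,b,c$ each occur three times, some off-diagonal factor has two ordinary indices. The sum is $\lesssim N^2n\,k^{-1/2}q\rho^4\asymp1/k$.

5. *$d$ is special, there is a factor $M_{dd}$, and $c=a$.* The sum is $\lesssim N^2k^{-1/2}\rho^5\le\gamma$.

Thus $\sum_a|\mathbb E\Theta_a|\lesssim\gamma p+O(N^{-\infty})$. ∎

**Proposition 9.** *$\Gamma(A_t,z)\prec1$, uniformly in $X\in\mathcal X$, $t\in[0,1]$ and $k^{-1/2}\le\eta\le\sqrt N$.*

*Proof.* Let $\eta<\eta'$, with corresponding resolvents $G$ and $G'$. Then $\|Ge_a\|\le(\eta'/\eta)\|G'e_a\|$. The resolvent and Ward identities give
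$$\Gamma(H,E+\mathrm i\eta)\le2(\eta'/\eta)^2\,\Gamma(H,E+\mathrm i\eta'). \tag{12}$$

At $\eta=\sqrt N$ we have $\Gamma\le2$ deterministically. Fix a small $\delta>0$. Suppose that $\Gamma\le N^\delta$ w.o.p. at $\eta'$, uniformly in $X$ and $t$, and let $\eta=N^{-\delta}\eta'$. By (12), Proposition 8 applies at $\eta$ with $4\delta$ in place of $\delta$. For a suitable absolute constant $C_1$, we have $N^{4C_0\delta}\gamma\le N^{-\delta}$ whenever $\eta\ge N^{C_1\delta}k^{-1/2}$. Assume this condition.

Let $Y$ be of type I and put $p(x)=\sup_{X,t}\mathbb P(|Y(A_t)|\ge x)$. Take $\Phi(y)=\chi(|y|-x)$, where $\chi$ increases smoothly from $0$ to $1$ on $[1,2]$. Integrating from $t=1$ and using Lemma 6, we obtain
$$p(x+2)\le N^{-\delta}p(x)+O(N^{-\infty})\qquad(x\ge N^{\delta/2}).$$
Iterating any fixed number of times gives $p(N^\delta)=O(N^{-\infty})$. A union bound over $i,j$ shows that $\Gamma\le N^\delta$ w.o.p. at $\eta$.

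After $O(1/\delta)$ steps we reach a scale at most $N^{(C_1+1)\delta}k^{-1/2}$. By (12), $\Gamma\le N^{C\delta}$ w.o.p. throughout the stated range. Since $\delta$ is arbitrarily small, the claim follows. ∎

## 5. Proof of Theorem 1 for $k\ge N^\varepsilon$

### The edges

Take $E=E_\pm$ and $\eta=\eta_*$, so that $\gamma\asymp k^{-1/6}$. Let $f_1,\dots,f_m$ be smooth step functions. Apply Propositions 8 and 9 with
$$Y_0=N^{-\delta}\operatorname{Tr}f_0\Big(\frac{H-E}\eta\Big),\qquad Y_l=\operatorname{Tr}f_l\Big(\frac{H-E}\eta\Big),\qquad\Phi=\chi(Y_0)\,\phi(Y_1,\dots,Y_m).$$
Here $0\le\chi\le1$ is a smooth cutoff, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The function $\phi$ and its derivatives are bounded.

On $\mathcal S$ we have $\eta\operatorname{Im}\operatorname{Tr}G=N^\delta Y_0\le3N^\delta$, so (7) holds. For small $\delta$, it follows that $\mathbb E\Phi$ varies by $o(1)$ over $t\in[0,1]$.

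Taking $\phi=1$ and using Lemma 7 shows that $\chi(Y_0(A_t))\to1$ in probability, uniformly in $t$. So the cutoff can be removed. Now sandwich indicators of half-lines between smooth steps. Since the laws of the $\mathfrak a_j$ are continuous, Lemma 7 yields (b).

This proves (b) for $A_t$ along any sequence $t=t(N)$, and also with $\theta'$ in place of $\theta$. Together with (F2) and (1), it shows that
$$A_t\text{ is tame with probability tending to one.} \tag{13}$$

### The density, with a rate

Let $t_0\in[0,\frac12]$, and let $\tilde Z$ be a new independent GOE matrix. Put
$$\Xi=\theta P+\sigma\sqrt{t_0}(\tilde Z-P\tilde ZP),\qquad A^\circ=\sqrt{1-t_0}\,X+\Xi,\qquad W=\sigma\sqrt{t_0}\,P\tilde ZP .$$
Then $W$ is independent of $A^\circ$, and $A^\circ+W$ has the law of $A_{t_0}$. Put
$$r^\circ=r\sqrt{1-(1-s)t_0},\qquad \mathsf F(x)=\int_x^\infty\mathrm{sc}(y)\,dy .$$

We claim that there is $\delta>0$, independent of $t_0$, such that with probability tending to one,
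$$\sup_x\big|k^{-1}\#\{i\le k:\lambda_i(A^\circ)>L+xr^\circ\}-\mathsf F(x)\big|\le CN^{-\delta}. \tag{14}$$

Consider $H_t=\sqrt{1-t_0}\,X_t+\Xi$ at $\eta=N^{-\delta}\sqrt k$. The matrix $H_t+W$ has the law of $A_{t'}$, where $1-t'=(1-t)(1-t_0)$. So its resolvent $\hat G$ satisfies Proposition 9. W.o.p. $\|W\|\le3\sqrt k$. The identity $G=\hat G+\hat GW\hat G+\hat GWGW\hat G$ gives
$$|G_{ab}-\hat G_{ab}|\le\|\hat Ge_a\|\,\|\hat Ge_b\|\big(\|W\|+\|W\|^2/\eta\big)\prec N^{2\delta}q .$$
Hence $\Gamma(H_t,z)\le N^{3\delta}$ w.o.p.

Let $f$ increase smoothly from $0$ to $1$ on $[0,1]$. Take $Y=\alpha\operatorname{Tr}f((H-E)/\eta)$ with $\alpha=N^\delta/k$. Since $\alpha\eta Nq\le2$, condition (7) holds with $3\delta$ in place of $\delta$.

The endpoint $H_1$ has the law of $A^{(\tau)}$ with $\tau^2=\sigma^2(1-t_0)$. For $\delta<\varepsilon/7$, Lemma 5, (2) and (F1) give
$$Y(H_1)=N^\delta\,\mathsf F((E-L)/r^\circ)+O(1)\qquad\text{w.o.p.}$$
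Apply Proposition 8 with $\Phi$ a bump function centred at this value. The same estimate then holds for $Y(A^\circ)$, with a larger constant, outside an event of probability $O(N^{C\delta}k^{-1/2})$.

Take a union bound over a grid of $O(N^\delta)$ energies with mesh $\eta$ in $[L-3r,L+3r]$. For small $\delta$, monotonicity of the counting function gives (14). The case $t_0=0$ proves (a).

### The interior

Keep this $\delta$, and take $t_0=N^{-\delta/4}$. Let $E$ be as in (c), and put $x^\circ=(E-L)/r^\circ$, so that $x^\circ\to x$. Let $T^\circ$ be the Schur complement of $A^\circ$, and put $V=(1-s)T^\circ(E)/r^\circ$.

By (13), both $A^\circ+W$ and $A^\circ$ are tame with probability tending to one. By (3) and (14), with probability tending to one, $\|V\|\le C$ and
$$|m_V(\zeta)-m_{\rm sc}(\zeta+x^\circ)|\le CN^{-\delta}/\operatorname{Im}\zeta\qquad(\operatorname{Im}\zeta>0), \tag{15}$$
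where $m_{\rm sc}$ is the Stieltjes transform of the semicircle law.

The Schur complement of $A^\circ+W$, with the same normalization, is $V+\sqrt{\tilde t/k}\,Z'$. Here $Z'$ is a GOE matrix independent of $V$, and $\tilde t\asymp t_0$. By (15), the hypotheses of (F5) hold with $g_1=N^{-\delta/2}$ and $g_2=N^{-\delta/16}$.

For $\zeta=o(1)$ in the upper half-plane, (15) also shows that $m\mapsto m_V(\zeta+\tilde tm)$ sends a small fixed disc around $m_{\rm sc}(x)$ into an $o(1)$-neighbourhood of its centre. The unique fixed point therefore lies in that neighbourhood, and $\varrho\to\mathrm{sc}(x)$. Apply (F5) conditionally on $A^\circ$, and then use (3) and $r^\circ/r\to1$. This proves (c) for $A_{t_0}$.

Finally, apply Propositions 8 and 9 to $A_t$ with $\eta=k^{-1/2}$, $\alpha=1$, test functions $f_l\in C_c^\infty$, and a small exponent $\delta'$. Here $\gamma\le2$, and (7) holds because $\eta Nq\le2$. Hence
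$$|\mathbb E\Phi(Y(A_0))-\mathbb E\Phi(Y(A_{t_0}))|\le2t_0N^{C_0\delta'}+O(N^{-\infty}),$$
which tends to zero when $C_0\delta'<\delta/4$. So the point processes $\{\sqrt k(\lambda_i-E)\}$ of $A$ and $A_{t_0}$ have the same limits. Along any subsequence on which $s$ converges, this scaling differs from that in (c) by a convergent positive factor. This proves (c) for $A$. ∎

## 6. Small $k$ and the remaining proofs

Let $\mathsf B_k$ be the $k\times k$ symmetric matrix with independent centred Gaussian entries, of variance $1$ off the diagonal and $2\nu$ on it.

**Lemma 10.** *If $w\ge\varepsilon$ and $k\le N^{1/6}$, there is a coupling with*
$$\max_{i\le k}|\lambda_i(A)-L-\lambda_i(\mathsf B_k)|=O_{\mathbb P}(k^2/\sqrt N)=o_{\mathbb P}(k^{-1/2}).$$

*Proof.* Let the columns of $U$ be the normalized indicators of the classes. Then $B=U^{\mathsf T}XU$ and $K^{\mathsf T}K=U^{\mathsf T}X^2U-B^2$.

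We have $\|X\|=O_{\mathbb P}(\sqrt N)$ and $\theta\ge\varepsilon N/k$. By Weyl's inequality, $\lambda_i(A)=\theta+O_{\mathbb P}(\sqrt N)$ uniformly in $i\le k$. Then (2) gives
$$\lambda_i(A)=\theta+\lambda_i(B+K^{\mathsf T}K/\theta)+O_{\mathbb P}(N^{3/2}/\theta^2).$$

An entry of $U^{\mathsf T}X^2U$ is $n^{-1}\sum X_{ac}X_{cb}$, where $a$ and $b$ each range over one class and $c$ is arbitrary. Terms with $a=b$ occur only in diagonal entries, where they contribute mean $\sigma^2N+O(1)$ and variance $O(k)$. Terms with $a\ne b$ are centred, and two of them are uncorrelated unless they use the same pair of entries of $X$. Therefore
$$\mathbb E\|U^{\mathsf T}X^2U-\sigma^2N\|_{HS}^2=O(k^2N). \tag{16}$$
Since also $\mathbb E\|B\|_{HS}^2=O(k^2)$, we obtain $\lambda_i(A)=L+\lambda_i(B)+O_{\mathbb P}(k^2/\sqrt N)$.

The entries of $B$ are independent up to symmetry. The $L^1$ Berry–Esseen theorem couples them to those of $\mathsf B_k$ with mean error $O(1/n)$ off the diagonal and $O(n^{-1/2})$ on it. The total error is $O(k^2/n+k/\sqrt n)=O(k^2/\sqrt N)$. ∎

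**End of the proof of Theorem 1.** We may assume $\varepsilon\le1/7$. After passing to subsequences, it remains to treat $w\ge\varepsilon$ and $k\le N^{1/6}$, with $k\to\infty$.

In this range $r\sim\sqrt k$ and, by (1), $E_\pm=L\pm2\sqrt k+o(k^{-1/6})$. By Lemma 10, statements (a)–(c) are equivalent to statements about $\mathsf B_k$ alone, with (c) taken at the energy $E-L$.

Now consider an auxiliary admissible Gaussian matrix of size $k^7$, with the same $k$ and $\nu$ and with $w=1$. Both Section 5 and Lemma 10 apply to it. Hence the statements hold for $\mathsf B_k$, and therefore for $A$. ∎

**Proof of Corollary 2.** Part (i) is a special case of Theorem 1.

In (ii) we have $\theta\le(1+o(1))\sqrt N$. If $k>N^{3/4}$, then $\theta=o(\sqrt N)$ and (F2) suffices. Otherwise, increase $\theta$ to $(1+\varepsilon)\sqrt N$, which can only increase $\lambda_1$. Theorem 1(b) gives
$$\lambda_1\le\big(1+\varepsilon+(1+\varepsilon)^{-1}+o_{\mathbb P}(1)\big)\sqrt N .$$
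Let $\varepsilon\to0$.

In (iii), $s\sim k^2/(w^2N)\to0$. So $r\sim\sqrt k$, and (1) gives $k^{1/6}(E_+-L-2\sqrt k)\to-c^{8/3}/w^2$. Apply Theorem 1(b). ∎

**Proof of Theorem 3.** Given $\delta>0$, truncate and recentre the entries to write $X=X'+X''$. The entries of $X'$ are bounded and centred, and those of $X''$ are centred with variance at most $\delta^2$. Then
$$\|X'\|=O_{\mathbb P}(\sqrt N),\qquad\mathbb E\|X''\|_{HS}^2\le\delta^2N^2,\qquad\mathbb E\|X''U\|_{HS}^2\le\delta^2kN .$$
Apply (16) to $X'$, rescaled to unit variance, and let $\delta\to0$. This gives $\|X\|=o_{\mathbb P}(N)$ and $U^{\mathsf T}X^2U/N\to1-1/k$ in probability.

By the central limit theorem, $B$ converges in law to the hollow GOE. For $i\le k$ we have $\lambda_i(A)=\theta+o_{\mathbb P}(N)$, and hence
$$K^{\mathsf T}(\lambda_i(A)-D)^{-1}K=K^{\mathsf T}K/\theta+o_{\mathbb P}(1)=(k-1)/w+o_{\mathbb P}(1).$$
By (2), $\lambda_i(A)=\theta+(k-1)/w+\lambda_i(B)+o_{\mathbb P}(1)$. ∎
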